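\documentclass[a4paper,nofootinbib,floatfix,12pt]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\vw}{v_{\rm wall}}
\newcommand{\yw}{y_{\rm wall}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Exact finite size law for the extraction of shear viscosity
from stationary relativistic shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shear viscosity $\eta$ of a relativistic gas can be measured between two
moving plates if the effect of their finite distance $L$ is known. We derive
this effect from the linearized Boltzmann equation for massless particles, with
a general collision operator and at all Knudsen numbers. The stress is
$2\eta\vw/(L+2\zeta)$, where the slip length $\zeta$ is a nondecreasing function
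of $L$ with the optimal bounds $8\eta/[3(e+P)]\le\zeta\le5\tau_\pi/8$. For a
constant isotropic cross section $\sigma$ we show that the collision operator is
tridiagonal in every partial wave. This gives the viscosity as an exact continued
fraction, $\eta=1.267572(1)\,T/\sigma$. It also gives $0.92<\zeta/\lambda<0.97$
for $L\ge5\lambda$, where $\lambda$ is the mean free path, in place of the
earlier estimate $1/2$. Two stress measurements then determine $\eta$ with a
one-sided, exponentially small finite size error.
\end{abstract}


\maketitle

\section{Introduction}
\label{sec:intro}

The collective flow seen in heavy-ion collisions at RHIC and at the LHC
\cite{exp} points to a quark-gluon plasma with a small shear viscosity $\eta$.
Hydrodynamic models take this coefficient as an input, and kinetic theory is one
of the few frameworks in which it can be computed \cite{AMY}. For a transport
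code $\eta$ is usually obtained from the Green-Kubo relation \cite{Wesp,Ross}.
The standard benchmark is a massless gas with constant isotropic cross section
$\sigma$. Its viscosity is often quoted as $1.2654\,T/\sigma$ \cite{deGroot},
while numerical inversion of large collision matrices gives $1.2676\,T/\sigma$
\cite{IReD,Wagner}.

Reining et al.\ \cite{Reining} introduced a direct alternative. The gas is
confined between two plates at distance $L$, which move with velocities
$\pm\vw$, and $\eta$ is read off from the stationary stress. To correct for the
finite size of the system they proposed the rapidity profile
\be
y(x)=\frac{2\yw}{L+\lambda}\,x\,,
\label{old}
\ee
where $\lambda$ is the mean free path. Their derivation averages the attenuation
length over directions and treats the sum of rapidities as a collision invariant.
For other cross sections $\lambda$ becomes a fit parameter. Gavassino et al.\
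\cite{Gavassino} have since solved the flow in viscous hydrodynamics, including
viscous heating, but with no-slip boundary conditions. Heat transport between
plates has been studied in the relaxation time approximation \cite{GSD}. To our
knowledge the finite size effect in relativistic shear flow has not been derived
from the full collision operator.

Slip has a long history in nonrelativistic kinetic theory, and we borrow several
of its tools: the two exactly solvable moment equations \cite{Loyalka},
variational principles for transport in a slab \cite{Vladimirov,Cercignani}, and
energy estimates for Knudsen layers \cite{BCN}. The closest result is that of
H{\o}jgaard Jensen et al.\ \cite{Jensen}. For a half space in the relaxation time
approximation they bounded the slip length of a Fermi liquid between $8/15$ and
$5/8$ of the free path. Our bounds reduce to these numbers in that approximation.

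The aim of this work is to replace Eq.~\eqref{old} by a law that is exact in
linear response, and to turn it into an extraction method with proven errors.
Section~\ref{sec:def} fixes the setup. In Sec.~\ref{sec:size} we derive the law,
Eqs.~\eqref{law} and \eqref{bounds}, for a general collision operator and any $L$,
and we determine how the slip length depends on $L$. In Sec.~\ref{sec:visc} we
reduce the benchmark collision operator to tridiagonal form and obtain its
viscosity, Eq.~\eqref{cf}, and its slip length, Eq.~\eqref{hsslip}. We then give
the extraction formulas and a formal extension to finite wall velocity.
Section~\ref{sec:concl} summarizes the results.

\section{Setup and Definitions}
\label{sec:def}

We consider one species of massless particles between plates at $x=\pm h$, with
$h=L/2$. The plates move in the $z$-direction. As in Ref.~\cite{Reining}, they
absorb all incident particles and emit the equilibrium distribution $f_{\rm eq}$
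of their own rest frame. Except in Sec.~\ref{sec:fast} we work to first order in
$\vw>0$. With $p=|\mathbf p|$ we write
\be
f=f_{\rm eq}(p)-\phi\,f'_{\rm eq}(p)\,,\qquad \mu=p_x/p\,,\qquad \chi=p_z\,.
\ee
The stationary Boltzmann equation and its boundary conditions are
\be
\mu\,\partial_x\phi=-\cL\phi\,,\qquad
\phi(\pm h)=\pm\vw\chi\quad\text{for}\ \pm\mu<0\,.
\label{BE}
\ee
In terms of the scalar product
\be
\la a,b\ra=-\int\frac{d^3p}{(2\pi)^3}\,f'_{\rm eq}\,a\,b
\ee
the enthalpy density is $w=e+P=\la\chi,\chi\ra$, and the stress is
$\Pi=-T^{xz}=-\la\mu\chi,\phi\ra$.

We use the following properties of the linearized collision operator $\cL$. It is
self-adjoint and nonnegative, and it commutes with rotations and reflections. On
functions of the form $p_zF(p,\mu)$ its null space is spanned by $\chi$. These
properties express detailed balance, isotropy and momentum conservation, and they
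allow for inelastic processes such as $gg\leftrightarrow ggg$. All functions
below have this form. We call them even or odd according to their behavior under
$\mu\to-\mu$. Even functions contain the partial waves $\ell=1,3,\dots$, and odd
functions contain $\ell=2,4,\dots$.

The Chapman-Enskog function $\psi=G(p)\,\mu p_z/p$ solves $\cL\psi=\mu\chi$. It
determines the viscosity and the shear relaxation time \cite{York},
\be
\eta=\la\mu\chi,\psi\ra\,,\qquad \tau_\pi=\la\psi,\psi\ra/\eta\,,
\label{eta}
\ee
which we assume to be finite.

By a solution of Eq.~\eqref{BE} we mean one for which $\phi$ and $\cL\phi$ are
square integrable over the slab. Then $\mu\partial_x\phi$ is square integrable
too, which justifies the integrations by parts below. In particular,
\be
\partial_x\la\mu\phi,\phi\ra=-2\la\phi,\cL\phi\ra\,.
\label{H}
\ee
The difference of two solutions has no incoming flux, so by Eq.~\eqref{H} it is
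annihilated by $\cL$. It is therefore independent of $x$ and vanishes. The
solution is thus unique and inherits the symmetry $\phi(-x,-\mu)=-\phi(x,\mu)$.

For general $\cL$ we assume that the solution exists. If $\cL$ is bounded and has
a gap, as we will show for the benchmark, existence follows by iteration. Write
$\cL=\nu(1-K)$ with $0\le K\le1$. Integration along trajectories gives
$\phi=\phi_0+\mathcal TK\phi$. The attenuation operator $\mathcal T$ has norm at
most one, and less than one on functions $a(x)\chi$. Since $K$ has norm less than
one on the complement of these functions, $\|\mathcal TK\|<1$.

At the plates we need the flux product $(a,b)=\la|\mu|a,b\ra$ and the notation
$\hat a={\rm sgn}(\mu)\,a$. The angular integrals
$\int_0^1\mu^k(1-\mu^2)d\mu=2/[(k+1)(k+3)]$ give $(\chi,\chi)=3w/8$,
$(\chi,\hat\psi)=\eta$ and $(\hat\psi,\hat\psi)=5\eta\tau_\pi/8$. We define
\be
\zeta_-=\frac{8\eta}{3w}\,,\qquad \zeta_+=\frac58\tau_\pi\,,\qquad
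\Delta=\zeta_+-\zeta_-\,,\qquad d=\hat\psi-\zeta_-\chi\,,
\ee
so that $(\chi,d)=0$ and $(d,d)=\eta\Delta$.

\section{Stress, velocity profile and finite size effect}
\label{sec:size}

\subsection{Analytical Derivation}

Projecting Eq.~\eqref{BE} on $\chi$ shows that $\Pi$ is independent of $x$. It is
also positive. Indeed, Eq.~\eqref{H} applied to $\phi-\vw\chi$ on $[0,h]$ shows
that $2\vw\Pi$ is the sum of an outgoing flux and of
$2\int_0^h\la\phi,\cL\phi\ra dx$. The latter cannot vanish, since $\phi$ would
then be a constant multiple of $\chi$.

Next we project Eq.~\eqref{BE} on $\psi$. The quantity
\be
U(x)=\la\mu\psi,\phi\ra/\eta
\ee
equals the flow velocity whenever the gas is in local equilibrium. It obeys
$\eta\,\partial_xU=-\la\mu\chi,\phi\ra=\Pi$, and $U(0)=0$ by symmetry. We
introduce the slip length $\zeta(L)$ through $\Pi=\eta\vw/(h+\zeta)$, and our
task is to determine it.

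Since $x\chi-\psi$ solves the Boltzmann equation, we write
\be
\phi=\frac{\Pi}{\eta}\,\left(x\chi-\psi+u+q\right)
\ee
with $u$ even and $q$ odd. These two functions describe the Knudsen layers. They
satisfy
\be
\mu u'=-\cL q\,,\qquad \mu q'=-\cL u\,,\qquad u(0)=0\,,
\label{uq}
\ee
where the prime now denotes $\partial_x$. The two moment equations become
\be
\la\mu\chi,q\ra=0\,,\qquad \la\mu\psi,u\ra=0
\label{constr}
\ee
for all $x$. From Eq.~\eqref{uq}, the dissipation in the layer is
\be
D(x)\equiv\int_0^x\left[\la u,\cL u\ra+\la q,\cL q\ra\right]dx'=-\la\mu u,q\ra\ge0\,.
\label{D}
\ee

For $\mu<0$ the boundary condition at $x=h$ reads
$h\chi+\hat\psi+u-\hat q=(h+\zeta)\chi$. All its terms are even, so it holds for
both signs of $\mu$. With $\bar u=u-(\zeta-\zeta_-)\chi$ it takes the form
\be
\hat q-\bar u=d\qquad\text{at}\ x=h\,.
\label{bc}
\ee
By Eq.~\eqref{constr} we have $(\chi,\hat q)=0$ at the plate. Hence
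$(\chi,\bar u)=0$ and $D(h)=-(\bar u,\hat q)$. Furthermore
$(d,\bar u)=(\hat\psi,\bar u)=-\eta(\zeta-\zeta_-)$, and therefore
$(d,\hat q)=(d,d)+(d,\bar u)=\eta(\zeta_+-\zeta)$. Inserting Eq.~\eqref{bc} for
$d$ in these two relations gives
\be
\eta(\zeta-\zeta_-)=D(h)+(\bar u,\bar u)\,,\qquad
\eta(\zeta_+-\zeta)=D(h)+(\hat q,\hat q)\,.
\label{ident}
\ee
Both right-hand sides are nonnegative. We have thus shown that, at any Knudsen
number,
\be
U(x)=\frac{2\vw}{L+2\zeta(L)}\,x\,,\qquad \Pi=\frac{2\eta\,\vw}{L+2\zeta(L)}\,,
\label{law}
\ee
with
\be
\frac83\,\frac{\eta}{e+P}\le\zeta(L)\le\frac58\,\tau_\pi\,.
\label{bounds}
\ee

Equation~\eqref{law} is the exact counterpart of Eq.~\eqref{old}. The exactly
linear quantity is $U$. The Landau velocity $\la\chi,\phi\ra/w$ has an additional
contribution from $u$, so a straight-line fit to it does not in general give the
slope $\Pi/\eta$. The slip length is controlled by transport coefficients, and
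the total collision rate does not enter Eq.~\eqref{bounds}.

\subsection{Dependence on the Distance}

The identities \eqref{ident} are the minima of two functionals. For $a$ orthogonal
to $\chi$ let $\la a,\cL^{-1}a\ra$ be the quadratic form of the inverse operator,
which may be infinite. We define
\begin{align}
I_e[g]&=\int_0^h\left[\la g,\cL g\ra+\la\mu g',\cL^{-1}\mu g'\ra\right]dx
+\big(g(h)+d,\,g(h)+d\big)\,,\\
I_o[r]&=\int_0^h\left[\la r,\cL r\ra+\la\mu r',\cL^{-1}\mu r'\ra\right]dx
+\big(\hat r(h)-d,\,\hat r(h)-d\big)\,.
\end{align}
Here $g$ is even with $g(0)\propto\chi$, and $r$ is odd with
$\la\mu\chi,r\ra=0$ for all $x$.

Consider a variation $\delta$ around $g=\bar u$. By Eqs.~\eqref{uq} and
\eqref{bc}, half the first variation of $I_e$ is
\be
-\int_0^h\partial_x\la\mu\delta,q\ra\,dx+(\delta,\hat q)\big|_{x=h}
=\la\mu\delta,q\ra\big|_{x=0}=0\,.
\ee
In the same way, half the first variation of $I_o$ around $r=q$ is
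$\la\mu\delta,\bar u\ra|_{x=0}=0$. The second variations are nonnegative, so
Eq.~\eqref{ident} gives
\be
\eta(\zeta_+-\zeta)=\min I_e\,,\qquad \eta(\zeta-\zeta_-)=\min I_o\,.
\label{var}
\ee

Now let $H>h$. We shift the minimizer of $I_e$ for the half-width $h$ so that it
ends at $x=H$, and continue it to $x=0$ as a constant multiple of $\chi$. This is
a trial function for the half-width $H$ with the same value of $I_e$. Hence
$\zeta(L)$ is nondecreasing, and it has a limit $\zeta_\infty\le\zeta_+$.

More can be said if $\cL$ is bounded and has a gap. Let $\cL\ge\nu_o>0$ on odd
functions, and $0<\nu_e\le\cL\le\bar\nu_e$ on even functions orthogonal to $\chi$.
We take $g=-t\,d\,\sinh(kx/|\mu|)/\sinh(kh/|\mu|)$ with
$k=\sqrt{\nu_o\bar\nu_e}$ and a free constant $t$. Replacing $\cL$ by $\bar\nu_e$
and $\cL^{-1}$ by $1/\nu_o$, and using $\coth(kh/|\mu|)\le\coth(kh)$, we find
$I_e\le(d,d)[Zt^2+(1-t)^2]$ with $Z$ given below. The minimum of the bracket is
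$Z/(1+Z)$, so
\be
\zeta(L)\ge\zeta_-+\frac{\Delta}{1+Z}\,,\qquad
Z=\sqrt{\bar\nu_e/\nu_o}\,\coth\left(\sqrt{\nu_o\bar\nu_e}\,L/2\right).
\label{lower}
\ee
Thus $\zeta_\infty\to\zeta_+$ when $\bar\nu_e/\nu_o\to0$. On the other hand, the
trial function $\hat r=d$ gives $I_o=O(L)$, so $\zeta\to\zeta_-$ for $L\to0$.
Neither constant in Eq.~\eqref{bounds} can therefore be improved within our class
of operators.

It remains to find the rate at which $\zeta$ approaches $\zeta_\infty$. Let
$\gamma=\sqrt{\nu_o\nu_e}$, let $u,q$ be the solution for the half-width $H$, and
let $u_\perp$ be the part of $u$ orthogonal to $\chi$. Equations~\eqref{constr}
and \eqref{D} give $D\le\|u_\perp\|\,\|q\|\le D'/(2\gamma)$. Equation~\eqref{bc}
gives $D(H)=-(\bar u,\hat q)\le(d,d)/4$. Together,
\be
D(x)\le\tfrac14\,\eta\Delta\,e^{-2\gamma(H-x)}\,.
\label{decay}
\ee
Since $\la\mu\psi,u\ra=0$, adding a multiple of $\chi$ to $u$ can only increase
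$\la\mu u,\cL^{-1}\mu u\ra$. Hence
\be
\la\mu u,\cL^{-1}\mu u\ra\le\|u_\perp\|^2/\nu_o\le\la u,\cL u\ra/\gamma^2\,.
\label{poinc}
\ee
For $1/\gamma\le h<H$, let $\rho(x)$ rise linearly from $0$ at $x=H-h$ to $1$ at
$x=H-h+1/\gamma$ and stay equal to $1$ afterwards. On $[H-h,H]$ the function
$g=\bar u-(1-\rho)u$ is a trial function for the half-width $h$, with the same
value at the plate as $\bar u$. Because $\la\mu u,\cL^{-1}\mu u'\ra=D$, its
integrand in $I_e$ is $(\rho^2D)'+\rho'^2\la\mu u,\cL^{-1}\mu u\ra$. The first
term integrates to $D(H)$. By Eq.~\eqref{poinc} the second contributes at most
$D(H-h+1/\gamma)$. Equations~\eqref{ident} and \eqref{var} then give
$\eta[\zeta(2H)-\zeta(2h)]\le D(H-h+1/\gamma)$. With Eq.~\eqref{decay} and
$e^2/4<2$ we arrive at
\be
0\le\zeta_\infty-\zeta(L)\le2\Delta\,e^{-\gamma L}\qquad\text{for}\ \gamma L\ge2\,.
\label{exp}
\ee

\section{Extraction of Shear Viscosity}
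\label{sec:visc}

We first evaluate all constants for the benchmark gas. The extraction formulas
for general interactions follow in Sec.~\ref{sec:gen}.

\subsection{Constant isotropic cross section}
\label{sec:hs}

Consider a Maxwell-Boltzmann gas of density $n$ with $\lambda=1/(n\sigma)$, and
measure momenta in units of $T$. We denote by $\E$ the average with weight
$e^{-p}d^3p$. We denote by $\E_2$ the average over colliding pairs, which has the
additional weight $v_{\rm rel}=1-\hat{\mathbf p}\cdot\hat{\mathbf k}$. Let
$\overline\phi(Q)$ be the mean of $\phi$ over the directions of one particle in
the rest frame of a pair with total four-momentum $Q$. At fixed $Q$ the incoming
and the outgoing directions are independent and isotropic in that frame. For
$\ell\ge1$ the collision operator is therefore $\cL=(1-K)/\lambda$ with
\be
\E[\phi K\phi]=2\,\E_2\big[\overline\phi^{\,2}\big]
+\big|\E[\hat{\mathbf p}\,\phi]\big|^2\,.
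\label{K}
\ee
The first term is the gain term, and the second comes from the loss of the
collision partner. Clearly $K$ is bounded and nonnegative.

Laguerre functions diagonalize the operator for $\ell=0$ \cite{Bazow}. Denicol and
Noronha \cite{DN} used their generating function to diagonalize the operator of
classical $\phi^4$ theory for all $\ell$. For constant $\sigma$, matrix elements
between powers of the energy are known for $\ell\le2$ \cite{Wagner}. We now show
that in the Laguerre basis the matrix is tridiagonal for all $\ell$.

For a unit vector $\mathbf m$ let $\xi=(p-\mathbf m\cdot\mathbf p)/2$. This is the
product of $p^\nu$ with a null vector, so at fixed $Q$ it is uniformly distributed
between $0$ and $\xi(Q)$. The Laguerre polynomials $L_j(\xi)$ thus have the mean
\be
\overline{L_j(\xi)}=L_j^{(1)}\big(\xi(Q)\big)/(j+1)\,.
\ee
Let $\xi'$ belong to a second unit vector $\mathbf m'$, and put
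$\beta^\nu=(1,\mathbf 0)+t(1,\mathbf m)/2+t'(1,\mathbf m')/2$. From
$\int d^3p\,e^{-\beta\cdot p}/p=4\pi/\beta^2$ and its derivative we obtain
\be
\E\Big[\frac{e^{-t\xi-t'\xi'}}{p}\Big]=\frac1{2\beta^2}\,,\quad
\E\Big[\frac{p^\nu}{p}\,e^{-t\xi-t'\xi'}\Big]=\frac{\beta^\nu}{(\beta^2)^2}\,,\quad
\E_2\big[e^{-t\xi(Q)-t'\xi'(Q)}\big]=\frac1{(\beta^2)^3}\,.
\ee
We use the generating function
$\sum_js^jL_j^{(a)}(\xi)=(1-s)^{-a-1}e^{-t\xi}$ with $t=s/(1-s)$, and likewise for
$t'$. With $z=(1+\mathbf m\cdot\mathbf m')/2$ one has
$\beta^2=(1-zss')/[(1-s)(1-s')]$. Writing $L_j=L_j(\xi)$ and $L_k'=L_k(\xi')$, we
find
\begin{align}
\sum_{j,k}s^js'^k\,\E[L_jL'_k/p]&=\frac1{2(1-zss')}\,,\label{g1}\\
\sum_{j,k}s^js'^k\,\E[L_jL'_k]&=\frac{1-(s+s')/2}{(1-zss')^2}\,,\label{g2}\\
\sum_{j,k}s^js'^k(j+1)(k+1)\,\E_2\big[\overline{L_j}\;\overline{L'_k}\big]
&=\frac{(1-s)(1-s')}{(1-zss')^3}\,,\label{g3}
\end{align}
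and $\sum_js^j\,\E[\hat{\mathbf p}\,L_j]=s\,\mathbf m/2$. Only terms with
$|j-k|\le1$ occur.

Let $\varphi_j$ be the average of $Y(\mathbf m)L_j(\xi)$ over $\mathbf m$, where
$Y$ is a real spherical harmonic of degree $\ell$ with mean square one. For
$j\ge\ell$ this is $p^\ell Y(\hat{\mathbf p})$ times a polynomial of exact degree
$j-\ell$, so the $\varphi_j$ are complete in the partial wave. In the matrix
elements the average replaces $z^j$ by its Legendre coefficient
\be
c_j=\frac{(j!)^2}{(j-\ell)!\,(j+\ell+1)!}\,,\qquad
\frac{c_{j-1}}{c_j}=\frac{j^2+j-\Lambda}{j^2}\,,\qquad \Lambda=\ell(\ell+1)\,.
\ee
The only nonzero elements are
\be
\begin{aligned}
\E[\varphi_j^2]&=(j+1)c_j\,, &\qquad
\E[\varphi_jK\varphi_j]&=\frac{(j+2)c_j+jc_{j-1}}{j+1}+\frac{\delta_{j1}}{12}\,,\\
\E[\varphi_j\varphi_{j+1}]&=-\tfrac12(j+1)c_j\,, &\qquad
\E[\varphi_jK\varphi_{j+1}]&=-c_j\,.
\end{aligned}
\label{tri}
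\ee

We use Eq.~\eqref{tri} first to find the gaps. For a finite sum
$\phi=\sum x_j\varphi_j$ and any $M>0$, completing squares gives
\be
\E\Big[\phi\Big(\frac2M-K\Big)\phi\Big]
=\sum_{j\ge\ell}\frac{c_j}{M}\Big[(j+1-M)(x_j-x_{j+1})^2
+\frac{\Lambda(j^2+j-M)+jM}{j^2(j+1)}\,x_j^2\Big]-\frac{\delta_{\ell1}}{12}x_1^2\,.
\ee
The terms with $j\ge M-1$ are nonnegative. With $M=5$ this gives $K\le2/5$ for all
$\ell\ge4$. For $\ell=1,2,3$ we choose $M=\ell+2$ and keep only $j=\ell$ and
$j=\ell+1$, together with the last term. The results are, respectively,
\be
\frac{x_1(x_2-x_1)}{9}\,,\qquad \frac{(2x_2+3x_3)^2}{720}\,,\qquad
\frac{7x_3^2+8x_3x_4+16x_4^2}{2800}\,.
\ee
The last two are nonnegative. So is the first if $\phi$ is orthogonal to
$\chi\propto\varphi_1$, since this means $x_2=2x_1$. Hence $\lambda\cL\le1$ and
\be
\lambda\cL\ge\tfrac13\quad(\ell=1,\ \perp\chi)\,,\qquad
\lambda\cL\ge\tfrac12\quad(\ell=2)\,,\qquad
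\lambda\cL\ge\tfrac35\quad(\ell\ge3)\,.
\label{gaps}
\ee
The value $1/2$ is attained, in agreement with the slowest shear relaxation time
$2\lambda$ found from truncated matrices \cite{DNMR}. In the notation of
Sec.~\ref{sec:size} we can take $\nu_o=1/(2\lambda)$, $\nu_e=1/(3\lambda)$ and
$\bar\nu_e=1/\lambda$, so that $\gamma=1/(\sqrt6\,\lambda)$.

We turn to the viscosity and set $\ell=2$. Since $\mu\chi\propto\varphi_2/p$,
Eq.~\eqref{g1} shows that the source in $\cL\psi=\mu\chi$ appears only in the row
$j=2$. With $\psi\propto\sum(j+1)X_j\varphi_j$ and $X_2=1$, the rows $j\ge3$ read
\be
B_jX_j=(j-2)^2(j+3)X_{j-1}+j(j-1)(j+2)X_{j+1}\,,\qquad B_j=2(j^3-2j+6)\,.
\ee
Elimination from the last row of a truncated system gives
\be
\frac{X_j}{X_{j-1}}=\frac{(j-2)^2(j+3)}{t_j}\,,\qquad
t_j=B_j-\frac{b_j}{t_{j+1}}\,,\qquad b_j=j(j-1)^3(j+2)(j+4)\,.
\label{tails}
\ee
The truncations converge to $\psi$, because $\cL$ is bounded above and below and
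the basis is complete. The lowest one keeps only $\varphi_2\propto p_xp_z$. For
this function the expectation value of $\lambda\cL$ is $5/9$, and
$\la\mu\chi,\varphi_2\ra^2/\la\varphi_2,\varphi_2\ra=2nT/3$. It therefore gives
$\eta\sigma/T=6/5=24/B_2$. Including the other rows replaces $B_2$ by $t_2$, and
we obtain
\be
\eta=\frac{T}{\sigma}\;
\cfrac{24}{20-\cfrac{48}{54-\cfrac{840}{124-\cfrac{5184}{242-\cdots}}}}\ .
\label{cf}
\ee
For the relaxation time we use $\E[\psi^2]=\E[\psi(1-K)\psi]+\E[\psi K\psi]$. In
the normalization $\psi=\sum(j+1)X_j\varphi_j$ the first term is $t_2/40$, and the
second follows from Eq.~\eqref{g3}. This gives
\be
\frac{\tau_\pi}{\lambda}=1+\frac{40}{t_2}\sum_{j\ge2}\frac{j(j-1)}{j+3}\,(X_j-X_{j+1})^2\,.
\label{tau}
\ee
In App.~\ref{app} we prove the enclosures
\be
1.2675714<\eta\sigma/T<1.2675724\,,\qquad 1.6556<\tau_\pi/\lambda<1.6561\,.
\label{encl}
\ee
They agree with the numerical values $1.2676$ and $1.6557$ of Ref.~\cite{IReD},
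which provides an independent check of Eq.~\eqref{tri}. With $w=4nT$ they imply
$0.84504<\zeta_-/\lambda<0.84505$ and $0.1897<\Delta/\lambda<0.1901$.

Finally we narrow down the slip length. Equation~\eqref{lower} holds with
$Z=\sqrt2\coth[L/(2\sqrt2\lambda)]$, which is less than $1.5$ for $L\ge5\lambda$.
In this range $\zeta>0.92\lambda$.

For the upper bound we split $d=d_1+d_2$ with
$d_1=(5\eta/w)(|\mu|-8/15)\chi$. For each direction of $\mathbf p$, the part $d_1$
is proportional to $p$. The part $d_2$ is orthogonal to $p$ as a function of the
energy, because the projection of $G(p)$ on $p$ is $5\eta p/w$. Their norms are
\be
\Delta_1\equiv\frac{(d_1,d_1)}{\eta}=\frac{11\eta}{24w}<0.14525\lambda\,,\qquad
\Delta_2\equiv\frac{(d_2,d_2)}{\eta}=\Delta-\Delta_1<0.0448\lambda\,.
\ee
We insert in $I_o$ the trial function
\be
\hat r=a_1d_1e^{-k(h-x)}+a_2d_2\,e^{-(h-x)/(\sqrt3\lambda|\mu|)}\,,
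\ee
which satisfies $\la\mu\chi,r\ra=0$. An even function $a=a^{(1)}+a^{(2)}$ that is
orthogonal to $\chi$ and split in the same way has no $\ell=1$ component in
$a^{(1)}$. Equation~\eqref{gaps} thus gives
$\la a,\cL^{-1}a\ra\le\lambda(\tfrac53\|a^{(1)}\|^2+3\|a^{(2)}\|^2)$. We apply this
to $\mu r'$, use $\cL\le1/\lambda$ for $r$, extend the integral to $x=-\infty$ and
optimize $k$. The result is
$I_o\le\eta\sum_i\Delta_i[Z_ia_i^2+(1-a_i)^2]$ with
\be
Z_1=\frac{\sqrt{5N_0N_2/3}}{N_1}<1.971\,,\qquad Z_2=\sqrt3\,.
\ee
Here $N_i=\int_0^1\mu^i(\mu-8/15)^2(1-\mu^2)d\mu$ equals $38/675$, $11/900$ and
$146/23625$ for $i=0,1,2$. Minimizing over $a_1$ and $a_2$ gives
$\zeta\le\zeta_-+\sum_i\Delta_iZ_i/(1+Z_i)<0.97\lambda$. Altogether,
\be
0.845<\zeta/\lambda<0.97\quad\text{for all}\ L\,,\qquad
0.92<\zeta/\lambda<0.97\quad\text{for}\ L\ge5\lambda\,.
\label{hsslip}
\ee

For $L\ge5\lambda$ this fixes the stress to better than $\pm0.75\%$.
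Equation~\eqref{old} corresponds to $\zeta=\lambda/2$, which is excluded at every
$L$. If its slope is used in the Navier-Stokes relation, the viscosity comes out
too small by the factor $(L+\lambda)/(L+2\zeta)$. The deficit is between $7\%$ and
$8\%$ for $L=10\lambda$, and just under $1\%$ for $L=100\lambda$.

\subsection{General interactions}
\label{sec:gen}

A simulation measures the ratio $R=\vw/\Pi$, for instance from the momentum
delivered to the plates. According to Eq.~\eqref{law}, $R=(L+2\zeta)/(2\eta)$. The
bounds \eqref{bounds} then give, from a single run at any Knudsen number,
\be
\frac{L}{2R-16/(3w)}\le\eta\le\frac{L+5\tau_\pi/4}{2R}\,.
\label{one}
\ee
The lower bound needs only the equation of state. The upper bound needs an upper
estimate of $\tau_\pi$.

With two runs at distances $L_1<L_2$ we can form
\be
\eta_{12}=\frac{L_2-L_1}{2(R_2-R_1)}\,,\qquad
\frac{\eta}{\eta_{12}}=1+2\,\frac{\zeta(L_2)-\zeta(L_1)}{L_2-L_1}\,.
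\ee
This estimator requires no profile fit and no information on the interaction.
Since $\zeta$ is nondecreasing, $\eta_{12}$ never exceeds $\eta$, and
$\eta/\eta_{12}-1$ is at most $2\Delta/(L_2-L_1)$. If $\cL$ is bounded and has a
gap, and $\gamma L_1\ge2$, Eq.~\eqref{exp} improves this to
\be
1\le\frac{\eta}{\eta_{12}}\le1+\frac{4\Delta\,e^{-\gamma L_1}}{L_2-L_1}\,.
\label{two}
\ee
For the benchmark gas with $L_1=10\lambda$ and $L_2=20\lambda$ the finite size
error is below $0.13\%$. Small systems are useful because the time needed to
reach the stationary state grows like $L^2$ \cite{Reining}. For pQCD interactions
we have not established a gap, so only the bounds preceding Eq.~\eqref{two} are
claimed in that case.

\subsection{Finite wall velocity}
\label{sec:fast}

At finite $\vw$ and small $\lambda/L$, the slip length can be combined with the
hydrodynamic solution by the usual matching procedure \cite{Sone}. This subsection
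is a formal expansion and not a proof. None of the results above depends on it.

By symmetry $T^{0x}=0$. As shown in Ref.~\cite{Gavassino}, the bulk rapidity then
obeys $\eta y'=\Pi\cosh y$, and the heat flux is $-\kappa T'=\Pi\sinh y$.
Second-order gradient terms do not change these relations, since they are even
under $x\to-x$. For the benchmark gas $\eta\propto T$ and $\kappa$ is constant.
Hence $T=T_0\cosh^{-\alpha}y$, where $\alpha=\eta/(\kappa T)$ and $T_0$ is the
temperature at $x=0$. It follows that
\be
F\big(y(x)\big)=\frac{\Pi\,x}{\eta(T_0)}\,,\qquad
F(y)=\int_0^y\frac{d\tilde y}{\cosh^{1+\alpha}\tilde y}\,.
\ee
Without a conserved particle number the bulk temperature is uniform at this order,
and the same formula holds with $\alpha=0$ \cite{Gavassino}.

In the rest frame of a plate, the gas next to it differs from the emitted
distribution only at order $\lambda/L$. The linear theory thus applies there, and
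the heat flux decouples from the shear by rotational symmetry around the $x$-axis.
The matching condition is $\yw=y(h)+\zeta_\infty y'(h)$, with $\zeta_\infty$
evaluated in the state of the plate. Expanding $F$ gives
\be
\eta(T_0)=\frac{\Pi\,(L+2\zeta_\infty)}{2F(\yw)}\,\left[1+O(\lambda^2/L^2)\right].
\label{fast}
\ee
The temperature jump at the plates is accounted for by measuring $T_0$.

For $\lambda/L\to0$, Eq.~\eqref{fast} gives
$\Pi L/2=\eta(T_{\rm wall})\,\yw\,[1+(2\alpha-1)\yw^2/6+\dots]$. The numerical
coefficients of Ref.~\cite{Wagner} correspond to $\alpha\approx0.50$. The effects
of viscous heating and of the curvature of the profile then nearly cancel at the
center. This is consistent with the good agreement that Ref.~\cite{Reining} found
at $\vw=0.5$ and small $\lambda/L$.

\section{Conclusions and outlook}
\label{sec:concl}

We have derived the finite size effect in stationary shear flow of a massless gas
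from the linearized Boltzmann equation, without a model for the collision term.
The stress and the velocity moment $U$ obey Eq.~\eqref{law} at all Knudsen numbers.
The slip length is nondecreasing in $L$ and lies between $8\eta/[3(e+P)]$ and
$5\tau_\pi/8$. For bounded collision operators with a gap it converges
exponentially. The viscosity can therefore be extracted from stress measurements
alone, with a finite size error of known sign and bounded magnitude.

For a constant isotropic cross section we found that the collision operator is
tridiagonal in every partial wave. This yields an exact expression for the
benchmark viscosity and explicit spectral gaps. It also shows that the slip length
of a wide system is almost twice the value implied by Eq.~\eqref{old}.

The proven results are restricted to linear response, and we have enclosed
$\zeta_\infty$ rather than found it in closed form. Better trial functions in
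Eq.~\eqref{var}, evaluated with the matrix \eqref{tri}, would narrow the
enclosure. A proof of Eq.~\eqref{fast} for the nonlinear Boltzmann equation
remains open.

\appendix
\section{}
\label{app}

We bound the tails $t_j$ of the continued fraction. For
$\theta_j(a)=j^3+2j^2-2j+a$, direct multiplication gives
\be
\big[B_j-\theta_j(a)\big]\,\theta_{j+1}(a)-b_j
=(30-7a)j^2+(66-7a)j+(12-a)(1+a)\,.
\label{poly}
\ee
For $a=4$ the right-hand side is positive, and $B_j\ge\theta_j(4)$ for $j\ge2$.
Backward induction in Eq.~\eqref{tails} shows that every truncated tail is at
least $\theta_j(4)$. The tails decrease with the truncation order, so they
converge, and $\theta_j(4)\le t_j\le B_j$.

For $a=5$ the right-hand side of Eq.~\eqref{poly} is negative when $j\ge8$.
Suppose that $\delta_j=t_j-\theta_j(5)$ is positive for some $j\ge8$. From
$t_{j+1}=b_j/(B_j-t_j)$ we then obtain
\be
\delta_{j+1}\ge\frac{\theta_{j+1}(5)}{B_j-\theta_j(5)}\,\delta_j
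\ge\Big(1+\frac5j\Big)\delta_j\,.
\ee
Thus $\delta_j$ would grow at least like $j^5$, which contradicts $t_j\le B_j$. We
conclude that $628\le t_8\le629$. Inserting the two end points in
Eq.~\eqref{tails} gives Table~\ref{tab}. The enclosure of $\eta\sigma/T=24/t_2$
follows from its last row.

\begin{table}[h]
\caption{\label{tab}Enclosures of $t_j$ and $X_j$, rounded outwards.}
\begin{tabular}{|c|c|c|c|c|}
\hline
$j$ & $B_j$ & $b_j$ & $t_j$ & $X_j$\\
\hline
8 & & & $[628,\ 629]$ & $[0.003147,\ 0.003158]$\\
7 & 670 & 149688 & $[431.643,\ 432.023]$ & $[0.004998,\ 0.005007]$\\
6 & 420 & 60000 & $[280.996,\ 281.119]$ & $[0.008638,\ 0.008645]$\\
5 & 242 & 20160 & $[170.255,\ 170.287]$ & $[0.016864,\ 0.016869]$\\
4 & 124 & 5184 & $[93.5516,\ 93.5572]$ & $[0.039885,\ 0.039889]$\\
3 & 54 & 840 & $[45.02099,\ 45.02154]$ & $[0.133269,\ 0.133272]$\\
2 & 20 & 48 & $[18.933830,\ 18.933844]$ & $1$\\
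\hline
\end{tabular}
\end{table}

For the relaxation time we note that $t_j\ge\theta_j(4)\ge(j-2)(j+1)(j+3)$, so
$0\le X_j\le X_{j-1}(j-2)/(j+1)$. This holds for every truncation and justifies
the passage to the limit in Eq.~\eqref{tau}. By Table~\ref{tab}, the terms with
$j\le7$ add up to a number between $0.31034$ and $0.31035$. For $j\ge8$ we have
$X_j\le504X_8/[(j-1)j(j+1)]$, and the remaining terms are bounded by
\be
\sum_{j\ge8}\frac{504^2X_8^2}{(j-2)(j-1)j(j+1)(j+2)}=21X_8^2<0.00021\,.
\ee
Multiplication by $40/t_2$ gives the second enclosure in Eq.~\eqref{encl}.

\end{document}
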